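\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}

\begin{document}

\title{A short proof of the inverted Tur\'{a}n theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $t_r(n)$ for the size of the $r$-partite Tur\'{a}n graph on $n$
vertices. Nikiforov proved that, for $r\geq2$ and
$2/\ln n\leq c\leq r^{-(r+7)(r+1)}$, any graph with $n$ vertices and
$t_r(n)+1$ edges contains a complete $r$-partite graph with $r-1$ parts of
size $\lfloor c\ln n\rfloor$ and one of size $\lceil n^{1-\sqrt{c}}\rceil$,
together with an edge inside a small part.

We derive this from Tur\'{a}n's theorem by double counting and the pigeonhole
principle. The argument also allows $c$ to be as large as $(8r)^{-r-1}$, with
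the exponent $1-(8r)^3c$ in place of $1-\sqrt{c}$.
\end{abstract}

\section{Introduction}

This note gives a direct proof of the main theorem of Nikiforov's paper
\cite{Nik10}.

A graph of order $n$ whose size exceeds $t_r(n)$, the size of the $r$-partite
Tur\'{a}n graph, must contain the complete graph $K_{r+1}$. The theorem in
question addresses the following problem:\medskip

\emph{How much more than a $K_{r+1}$ does the single extra edge force?}\medskip

For $s_1\geq2$, take a complete $r$-partite graph whose parts have
$s_1,\ldots,s_r$ vertices, join two vertices of the first part, and call the
result $K_r^+(s_1,\ldots,s_r)$. Two early answers are due to Erd\H{o}s
\cite{Erd63} and to Erd\H{o}s and Simonovits \cite{ErSi73},
respectively:\medskip

\emph{For each small $\varepsilon>0$ there is a $c>0$ such that, for large
$n$, any $t_2(n)+1$ edges on $n$ vertices force a
$K_2^+(\lfloor c\ln n\rfloor,\lceil n^{1-\varepsilon}\rceil)$.}\medskip

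\emph{For fixed $r,s\geq2$ and large $n$, any $t_r(n)+1$ edges on $n$ vertices
force a $K_r^+(s,\ldots,s)$.}\medskip

Nikiforov found a common generalization.

\begin{theorem}[\cite{Nik10}, Theorem 1]\label{main}
Suppose that $r\geq2$ and $2/\ln n\leq c\leq r^{-(r+7)(r+1)}$. Then every
graph with $n$ vertices and $t_r(n)+1$ edges contains a
\[
K_r^+\bigl(\lfloor c\ln n\rfloor,\ldots,\lfloor c\ln n\rfloor,
\lceil n^{1-\sqrt{c}}\rceil\bigr).
\]
\end{theorem}

His proof rests on four earlier results. Three come from Bollob\'{a}s and
Nikiforov \cite{BoNi08}: a lower bound on the number of cliques, a lower bound
on the number of cliques sharing an edge, and a structural alternative that
splits the argument into two cases. The fourth is the theorem of \cite{Nik08}
that many cliques force a large complete multipartite subgraph; for later work
on that theorem see Fox, Wigderson and Zhou \cite{FWZ26}. These results are
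combined with a procedure that prunes a family of cliques and with a lemma of
K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n type.

We use none of the four results, and we do not count cliques. Instead, we take
one $K_{r+1}$ and replace its vertices by large sets, one after another, until
only two of them are left. This gives a somewhat stronger assertion.

\begin{theorem}\label{strong}
Suppose that $r,s\geq2$ are integers, $q=8r$, and $n\geq2^{q^{r+1}s}$. Then
every graph with $n$ vertices and more than $t_r(n)$ edges contains a
$K_r^+(s,\ldots,s,t)$ with $t\geq2^{-q^3s}n$.
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] With $s=\lfloor c\ln n\rfloor$, Theorem \ref{strong} applies whenever
$2/\ln n\leq c\leq(8r)^{-r-1}$, and gives $t\geq n^{1-(8r)^3c}$.

\item[-] The ratio $t/n$ has to decay exponentially in $s$. Indeed, fix $r$
and $s$, and let $\rho=1-1/(2r)$. With probability tending to $1$, the random
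graph with edge probability $\rho$ has more than $t_r(n)$ edges, while any $s$
of its vertices have $(\rho^s+o(1))n$ common neighbors.

\item[-] Several ingredients are old. Passing to large minimum degree and then
adding parts by the pigeonhole principle is the method of Erd\H{o}s and Stone
\cite{ErSt46} and of Bollob\'{a}s and Erd\H{o}s \cite{BoEr73}. Looking in a
clique for two vertices with many common neighbors is familiar from the study
of books and joints \cite{Erd62,BoNi08}. Inserting the special edge into a
part at the very end is taken from \cite{Nik10}. Our contribution is to make
the first two ideas work in a single step.

\item[-] We do not treat the stability results of \cite{Nik10}.
\end{itemize}

We obtain Theorem \ref{strong} from two auxiliary statements. The first is the
standard pigeonhole step.

\begin{lemma}\label{box}
Let $q\geq1$ and $k\geq0$, and let $A_1,\ldots,A_k,W$ be nonempty sets of
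vertices of a graph. Suppose that, for each $i$, we have $|A_i|\leq m$ and
every vertex of $W$ has at least $|A_i|/q$ neighbors in $A_i$. Then there are
sets $B_i\subset A_i$ of size $\lceil|A_i|/q\rceil$ such that at least
$2^{-km}|W|$ vertices of $W$ are adjacent to all of $B_1\cup\cdots\cup B_k$.
\end{lemma}

The second is a variant of Theorem 6 in the arXiv version of \cite{Nik10}.

\begin{theorem}\label{deg}
Suppose that $r,s\geq2$ are integers, $q=8r$, and $n\geq2^{rq^rs}$. Let $G$ be
a graph on $n$ vertices that contains a $K_{r+1}$ and has minimum degree at
least $\bigl(1-\frac1r-\frac1{4r^2}\bigr)n$. Then $G$ contains a
$K_r^+(s,\ldots,s,t)$ with $t\geq2^{-rq^2s}n$.
\end{theorem}

Section \ref{pre} fixes the terminology and states the one result that we
quote. Everything else is proved in Section \ref{pf}.

\section{Preliminary results}\label{pre}

For a graph $G$ and a vertex $v$ of $G$, we use the symbols:\smallskip

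- $|G|$ and $e(G)$ for the numbers of vertices and of edges;

- $d_G(v)$ for the degree of $v$;

- $G-v$ for the graph obtained by deleting $v$.\medskip

Two sets of vertices are \emph{joined} if each vertex of one is adjacent to
each vertex of the other. No vertex is adjacent to itself, so joined sets are
automatically disjoint.

The Tur\'{a}n graph is the complete $r$-partite graph whose part sizes differ
by at most one. Deleting a vertex from a largest part shows that
\begin{equation}\label{diff}
t_r(p)-t_r(p-1)=p-\lceil p/r\rceil>(1-1/r)p-1.
\end{equation}

\begin{fact}[Tur\'{a}n \cite{Tur41}]\label{turan}
If $r\geq2$ and $e(G)>t_r(|G|)$, then $G$ contains a $K_{r+1}$.
\hfill$\square$
\end{fact}

\section{Proofs}\label{pf}

\begin{proof}[Proof of Lemma \ref{box}]
The union of the sets $A_i$ has at most $2^{km}$ subsets, so at least
$2^{-km}|W|$ vertices of $W$ have the same neighborhood in it. This
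neighborhood has at least $\lceil|A_i|/q\rceil$ vertices in $A_i$; choose
$B_i$ among them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
Say that a vertex \emph{misses} a nonempty set $A$ if it has fewer than
$|A|/q$ neighbors in $A$. In particular, to miss $\{x\}$ is to be nonadjacent
to $x$.

Each vertex is nonadjacent to at most $(1+2/q)n/r$ vertices, itself included.
If $M$ is the set of vertices that miss $A$, then counting the nonadjacent
pairs in $M\times A$ gives $|M|(1-1/q)|A|\leq|A|(1+2/q)n/r$. Hence \emph{every
nonempty set, whatever its size, is missed by at most}
\[
\mu=\frac{1+2/q}{1-1/q}\cdot\frac nr
\]
\emph{vertices.} Since $r-1/2=(1-4/q)r$ and $(1-4/q)(1+2/q)<(1-1/q)^2$, we have
\begin{equation}\label{room}
n-(r-1/2)\mu>n/q.
\end{equation}
Also, if $q\leq m\leq q^rs$, then $3q\leq2^m$ and $n\geq2^{rm}$, and so
\begin{equation}\label{size}
2^{-(r-2)m}\,\frac{n}{3q}\geq2^{-(r-1)m}n\geq m.
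\end{equation}

\emph{(a) Replacing all but two vertices of the clique by large sets}\medskip

We show by induction that, for $j=0,\ldots,r-1$, there are $r+1$ pairwise
joined sets, of which $j$ have size $q^{r-j}s$ and the others are singletons.
For $j=0$ take the given $K_{r+1}$.

Suppose that we have such sets for some $j\leq r-2$, and put $m=q^{r-j}s$. At
least three of them are singletons, say $\{x\},\{y\},\{z\}$. Call the others
$A_1,\ldots,A_{r-2}$; this list is empty if $r=2$. At most $(r-2)\mu$ vertices
miss some $A_i$, and at most $3\mu/2$ vertices miss two or more of
$\{x\},\{y\},\{z\}$. By (\ref{room}), more than $n/q$ vertices remain, and
each of them is adjacent to at least two of $x,y,z$. Renaming these three
vertices if necessary, we find a set $W$ of at least $n/(3q)$ common neighbors
of $x$ and $y$ that miss no $A_i$.

Lemma \ref{box} and (\ref{size}) now give sets $B_i\subset A_i$ of size
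$\lceil|A_i|/q\rceil$ and a set $T\subset W$ with $|T|\geq2^{-(r-1)m}n\geq m$
such that
\begin{equation}\label{sets}
\{x\},\ \{y\},\ B_1,\ \ldots,\ B_{r-2},\ T\quad\text{are pairwise joined.}
\end{equation}
Exactly $j$ of the sets $B_i$ have size $m/q$, and the others are singletons.
Cutting $T$ down to $m/q$ vertices completes the induction.

In the last step, where $j=r-2$ and $m=q^2s$, we leave $T$ uncut. Thus we
obtain (\ref{sets}) with
\[
|B_1|=\cdots=|B_{r-2}|=qs\qquad\text{and}\qquad|T|\geq2^{-(r-1)q^2s}n.
\]

\emph{(b) Building a part around the edge $xy$}\medskip

By (\ref{room}), more than $n/q$ vertices miss none of the $r-1$ sets
$B_1,\ldots,B_{r-2},T$. Apply Lemma \ref{box} to these vertices and to
$B_1,\ldots,B_{r-2}$, and use (\ref{size}) with $m=qs$. We get sets
$C_i\subset B_i$ of size $s$ and a set $S$ of size $qs$ such that $S$ is
joined to every $C_i$ and no vertex of $S$ misses $T$.

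Let $U$ consist of the vertices of $T$ with at least $s$ neighbors in $S$.
Counting the adjacent pairs in $S\times T$, we see that
\[
s|T|=|S|\cdot|T|/q\leq qs|U|+(s-1)|T|,
\]
whence $|U|\geq|T|/(qs)\geq2^{-qs}|T|$. Lemma \ref{box}, with $k=1$, $A_1=S$
and $W=U$, gives joined sets $S'\subset S$ and $T'\subset U$ with $|S'|=s$ and
\[
|T'|\geq2^{-2qs}|T|\geq2^{-rq^2s}n.
\]
Choose a set $C_0\subset S'\cup\{x,y\}$ of size $s$ that contains $x$ and $y$.
The $r$ sets $C_0,C_1,\ldots,C_{r-2},T'$ are pairwise joined, and the edge
$xy$ lies in $C_0$. This is the required subgraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $|G|=n$ and $e(G)>t_r(n)$. Among the nonempty induced subgraphs of $G$,
choose $H$ to maximize
\[
f(H)=e(H)-t_r(|H|)+\frac{|H|^2}{16r^2},
\]
and put $p=|H|$. Then
\[
p^2\geq f(H)\geq f(G)>\frac{n^2}{16r^2}\geq\frac{p^2}{16r^2}.
\]
It follows that $e(H)>t_r(p)$, so $H$ contains a $K_{r+1}$ by Fact
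\ref{turan}. It also follows that
\[
p>\frac{n}{4r}>2^{-q}n\geq2^{rq^rs}>8r^2.
\]
For every vertex $v$ of $H$, the inequality $f(H-v)\leq f(H)$ and (\ref{diff})
yield
\begin{align*}
d_H(v)&\geq t_r(p)-t_r(p-1)-\frac{2p-1}{16r^2}\\
&>\Bigl(1-\frac1r\Bigr)p-1-\frac{p}{8r^2}
>\Bigl(1-\frac1r-\frac1{4r^2}\Bigr)p.
\end{align*}
By Theorem \ref{deg}, $H$ contains a $K_r^+(s,\ldots,s,t)$ with
$t\geq2^{-rq^2s}p>2^{-rq^2s-q}n\geq2^{-q^3s}n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=\lfloor c\ln n\rfloor$, so that $s\geq2$ and $2^s\leq n^c$. We have
$q=8r\leq r^4$, and $(r+7)(r+1)$ exceeds both $4(r+1)$ and $24$. Hence
$q^{r+1}c\leq1$ and $q^3\sqrt{c}\leq1$, and therefore
\[
2^{q^{r+1}s}\leq n\qquad\text{and}\qquad
2^{-q^3s}n\geq n^{1-q^3c}\geq n^{1-\sqrt{c}}.
\]
Theorem \ref{strong} gives a $K_r^+(s,\ldots,s,t)$ with
$t\geq\lceil n^{1-\sqrt{c}}\rceil$, as $t$ is an integer.
\end{proof}

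\subsubsection*{Concluding remark}

The count in step (a) explains why exactly one edge of the clique survives.
Each set excludes about $n/r$ vertices at most, but three singletons, of which
we may discard one, together exclude only $3/2$ times that many. The total is
$r-1/2$ such shares, which leaves room for a new part. With just two
singletons the same count gives $r$ shares, and no room is left. No argument
could go further: in a Tur\'{a}n graph with one edge added, every $K_{r+1}$
contains both ends of that edge.

\end{document}
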